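\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\bm{X}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bmm}{\bm{m}}
\newcommand{\bk}{\bm{k}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fall}[2]{(#1)_{#2\downarrow}}

\title{\textbf{Bayesian discovery of species\\ in any number of areas}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biodiversity surveys usually cover many areas, and planning them requires predictions of the distinct and shared species that further sampling will reveal. For two areas, Colombi, Argiento, Camerlenghi and Paci derived the joint predictive law of these counts under a Vector of Finite Dirichlet Processes prior. They asked for a treatment of $d$ areas that avoids the exponentially many overlap statistics. We determine how far this is possible. Call a species $h$-shared if it is seen in at least $h$ areas. For every $d$, we give the joint predictive law of the local, global and $2$-shared counts in a closed form whose cost is polynomial in $d$. The value two is optimal, since evaluating the law is $\#$P-hard for every $h\geq3$, including $h=d$. The probability of finding no new $h$-shared species has a polynomial-cost formula for $h\leq3$ and is $\#$P-hard for $h\geq4$. For all $h$, it can be approximated to any relative error in randomised polynomial time.
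\end{abstract}

\section{Introduction}
An ecologist who has sampled several areas must decide whether to collect more data. The decision depends on how many species would be new to each area, how many would be new to the whole study, and how many would turn out to be shared. Since these counts are dependent, their joint distribution is needed.

With more than two areas, sharing has several meanings. We call a species \emph{$h$-shared} when it has been recorded in at least $h$ of the $d$ areas. The choice $h=2$ separates the species confined to one area from the others, while $h=d$ selects those common to all areas. The two choices coincide when $d=2$.

\subsection{Estimators for a single area}
For one area, \citet{Good} estimated the probability that the next individual belongs to a new species, and \citet{GT} treated additional samples of larger size. \citet{LMP} obtained the whole predictive distribution of the number of new species under Gibbs-type priors, in terms of generalised factorial coefficients.

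\subsection{Estimators for multiple areas}
In the frequentist setting, \citet{Pan} give a lower bound for the number of species common to several communities. For hierarchical Bayesian models, the prior law of the number of distinct species is given by \citet{CLOP} and \citet{BCR}. For incidence data, \citet{SRD} obtain predictive laws for the distinct species over many sites and for the species shared by a pair of sites. In their model different species are recorded independently, which is not the case in an abundance sample of fixed size.

The closest work is \citet{C25}, which uses the Vector of Finite Dirichlet Processes (Vec-FDP) of \citet{C23}. For $d=2$, its Theorem 3.1 gives the joint in-sample law of the local, global and shared counts, and its Theorem 4.1 gives the joint predictive law. The proofs sum over the possible overlaps between the areas. The authors note that this becomes exponential in $d$, and pose the case $d>2$ as an open problem.

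\subsection{Summary of the contribution}
We extend both theorems to every $d$, without new assumptions on the model. Our main formula, Theorem \ref{thm:post}, concerns $h=2$. It depends on the $2^d-1$ observed overlap counts through only $2d+1$ statistics, and it is evaluated by multiplying $d$ polynomials in two variables. Theorem \ref{thm:hard} shows that no larger threshold admits a formula of polynomial cost, unless every $\#$P counting problem can be solved in polynomial time. Table \ref{tab} collects the results.

\begin{table}[ht]
\centering
\caption{Cost of predicting new $h$-shared species when $d$ is part of the input. Approximation refers to relative error. The last column includes $h=d$.}
\label{tab}
\begin{tabular}{llll}
\toprule
 & $h\leq2$ & $h=3$ & $h\geq4$\\
\midrule
Posterior mean & polynomial & polynomial & polynomial\\
Coverage & polynomial & polynomial & $\#$P-hard, approximable\\
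Joint law & polynomial & $\#$P-hard & NP-hard even to approximate\\
\bottomrule
\end{tabular}
\end{table}

The starting point is that, given the total number of species, the discoveries in the different areas are independent random sets with exchangeable laws. Inclusion--exclusion for unions and intersections of uniform random subsets is classical \citep{Hurt,Barot}. The additional difficulty in prediction is that each area draws from a different set of species, determined by the data.

Section \ref{sec:model} introduces the model. Sections \ref{sec:prior} and \ref{sec:post} contain the in-sample and predictive laws, Section \ref{sec:cost} their complexity, and Section \ref{sec:disc} a discussion. All proofs are in the Supplementary materials.

\section{Vector of Finite Dirichlet Processes}\label{sec:model}
Let $d\geq2$, let $M$ have an arbitrary probability mass function $q_M$ on the positive integers, and fix $\gamma_1,\dots,\gamma_d>0$. Given $M$, the labels $\tau_1,\dots,\tau_M$ are i.i.d.\ from a diffuse law. Independently of them and of each other, $\bm w_j\sim\operatorname{Dir}_M(\gamma_j,\dots,\gamma_j)$. The sample $\X$ consists of $n_j$ conditionally independent draws from each
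\begin{equation}\label{eq:model}
P_j=\sum_{l=1}^M w_{j,l}\,\delta_{\tau_l},\qquad j\in[d]=\{1,\dots,d\}.
\end{equation}
Write $\bn=(n_1,\dots,n_d)$. Let $\bm K=(K_1,\dots,K_d)$ be the local numbers of distinct species, $\cK$ the global number, and $\cS_h$ the number of $h$-shared species, so that $\cS_1=\cK$.

We denote rising and falling factorials by $(x)_i$ and $\fall{x}{i}$, and the coefficient of $z^b$ by $[z^b]$. Binomial coefficients with a negative lower index are zero. The prior on $M$ enters through the coefficients
\[
V^r_{\bn}=\sum_{i\geq1}q_M(i)\,\fall{i}{r}\prod_{j=1}^d\frac{1}{(\gamma_j i)_{n_j}}
\]
of \citet{C25}. For $\rho\geq0$, define $c_j(i,k;\rho)\geq0$ by
\begin{equation}\label{eq:c}
(\gamma_jx+\rho)_i=\sum_{k=0}^i c_j(i,k;\rho)\,\fall{x}{k},
\end{equation}
with $c_j(i,k;\rho)=0$ for $k>i$. These are the absolute non-central generalised factorial coefficients $|C(i,k;-\gamma_j,-\rho)|$ of \citet{Chara}.

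\section{In-sample analysis}\label{sec:prior}
Before any data are observed, both extreme notions of sharing are tractable.

\begin{theorem}\label{thm:prior}
Under model \eqref{eq:model}, for non-negative integers $r$, $t$ and $\bm r=(r_1,\dots,r_d)$,
\begin{multline}\label{eq:prior2}
\P(\cK=r,\bm K=\bm r,\cS_2=t)=V^r_{\bn}\sum_{b+\ell\leq r}\frac{(-1)^{t+\ell}}{\ell!\,(r-b-\ell)!}\binom{b}{r-t}\\
\times[z^b]\prod_{j=1}^d\Bigl\{c_j(n_j,r_j;0)\sum_{\beta=0}^{r_j}\binom{r_j}{\beta}\fall{\ell}{(r_j-\beta)}z^\beta\Bigr\},
\end{multline}
\begin{multline}\label{eq:priord}
\P(\cK=r,\bm K=\bm r,\cS_d=t)=V^r_{\bn}\sum_{b+\ell\leq r}\frac{(-1)^{r+t+\ell}}{b!\,\ell!\,(r-b-\ell)!}\binom bt\\
\times\prod_{j=1}^d\Bigl\{c_j(n_j,r_j;0)\,r_j!\binom{\ell}{r_j-b}\Bigr\},
\end{multline}
where $b,\ell\geq0$.
\end{theorem}
The proof is in Section \ref{app:prior}. Each $r_j$ occurs in one factor only. Hence the laws of $(\cK,\cS_2)$ and $(\cK,\cS_d)$ follow by summing each pair of braces separately.

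\section{Out-of-sample prediction}\label{sec:post}
Number the observed species $1,\dots,r$. Let $A_j\subseteq[r]$ be those seen in area $j$, let $r_j=|A_j|$, and let $J_l=\{j:l\in A_j\}$. A species is \emph{exclusive} if it is seen in exactly one area. We write $u_j$ for the number of exclusive species of area $j$, and $u=\sum_ju_j$.

Suppose that $m_j\geq0$ further individuals are drawn in area $j$. Let $\bm K^+$, $\cK^+$ and $\cS_h^+$ be the resulting increments of $\bm K$, $\cK$ and $\cS_h$. We use the abbreviations
\[
\rho_j=\gamma_jr_j+n_j,\qquad f_j(k)=k!\,c_j(m_j,k;\rho_j),\qquad W_k=\frac{V^{r+k}_{\bn+\bmm}}{V^r_{\bn}},
\]
where the index of $W_k$ always satisfies $0\leq k\leq|\bmm|=\sum_jm_j$.

\subsection{Posterior of the total number of species}
Dirichlet conjugacy gives the following posterior \citep{C23,C25}. First,
\begin{equation}\label{eq:M}
\P(M=i\mid\X)=\frac{q_M(i)\,\fall{i}{r}}{V^r_{\bn}\prod_j(\gamma_ji)_{n_j}}.
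\end{equation}
Given $M$, number the unobserved species $r+1,\dots,M$. The vectors $\bm w_j$ are then independent and Dirichlet with parameters $\gamma_j+n_{j,l}$, $l\in[M]$, where $n_{j,l}$ is the observed abundance of species $l$ in area $j$. For $l>r$ we put $n_{j,l}=0$ and $J_l=\emptyset$.

\subsection{Joint predictive distribution}
We first separate the prior from the combinatorics. A \emph{$k$-configuration} is a tuple $\bm B=(B_1,\dots,B_d)$ of sets $B_j\subseteq[r+k]\setminus A_j$ whose union contains the $k$ new labels $r+1,\dots,r+k$. The set $B_j$ lists the discoveries in area $j$. Put
\[
y_l=|\{j:l\in B_j\}|,\qquad s_h(\bm B)=|\{l:|J_l|<h\leq|J_l|+y_l\}|.
\]

\begin{prop}\label{prop:master}
For every $h\in[d]$ and $\bk=(k_1,\dots,k_d)$,
\begin{equation}\label{eq:master}
\P(\cK^+=k,\bm K^+=\bk,\cS_h^+=s\mid\X)=\frac{W_k}{k!}\,Z_h(k,\bk,s)\prod_{j=1}^df_j(k_j),
\end{equation}
where $Z_h(k,\bk,s)$ counts the $k$-configurations with $|B_j|=k_j$ for all $j$ and $s_h(\bm B)=s$. Explicitly,
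\[
Z_h=[x_1^{k_1}\cdots x_d^{k_d}z^s]\,(G_\emptyset-1)^k\prod_{l=1}^rG_{J_l},\qquad
G_J=\sum_{I\subseteq[d]\setminus J}z^{\mathbb I\{|J|<h\leq|J|+|I|\}}\prod_{j\in I}x_j.
\]
\end{prop}
This expression has polynomial cost for each fixed $d$, but it involves $d+1$ variables. For $h=2$, two variables suffice whatever the number of areas. For a polynomial $Q(x;y,z)$, let
\[
L_{k,s}(Q)=\sum_{a=0}^u\sum_{b=0}^k\sum_{\ell=0}^{k-b}\frac{(-1)^{u+s+a+\ell}}{\ell!\,(k-b-\ell)!}\binom{a+b}{u+k-s}\,[y^az^b]\,Q(r+\ell-a;y,z).
\]

\begin{theorem}\label{thm:post}
Under model \eqref{eq:model}, for every $d\geq2$, every $q_M$ and all sample sizes,
\begin{align}
\P(\cK^+=k,\bm K^+=\bk,\cS_2^+=s\mid\X)&=W_k\,L_{k,s}(H_1\cdots H_d)\prod_{j=1}^dc_j(m_j,k_j;\rho_j),\label{eq:joint}\\
\P(\cK^+=k,\cS_2^+=s\mid\X)&=W_k\,L_{k,s}(\bar H_1\cdots\bar H_d),\label{eq:KS}\\
\P(\cK^+=k\mid\X)&=W_k\sum_{\ell=0}^k\frac{(-1)^{k-\ell}}{\ell!\,(k-\ell)!}\prod_{j=1}^d\bigl(\gamma_j(r+\ell)+n_j\bigr)_{m_j},\label{eq:K}
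\end{align}
where
\begin{align*}
H_j(x;y,z)&=\sum_{\alpha=0}^{u_j}\sum_{\beta=0}^{k_j}\binom{u_j}{\alpha}\binom{k_j}{\beta}\fall{x-r_j+\alpha}{(k_j-\beta)}\,y^\alpha z^\beta,\\
\bar H_j(x;y,z)&=\sum_{\alpha=0}^{u_j}\sum_{\beta=0}^{m_j}\binom{u_j}{\alpha}\,c_j\bigl(m_j,\beta;\gamma_j(x+\alpha)+n_j\bigr)\,y^\alpha z^\beta.
\end{align*}
\end{theorem}
Both results are proved in Section \ref{app:post}. When $d=2$ one has $\cS_2^+=K_1^++K_2^+-\cK^+$, so Equation \eqref{eq:joint} describes the law in Theorem 4.1 of \citet{C25}. For every $d$, given the sample sizes, the data enter only through $r$ and the pairs $(r_j,u_j)$. No pairwise or higher overlap has to be recorded or summed over.

\subsection{Discovering shared species}
Following \citet{C25}, we call $\P(\cS^+_h=0\mid\X)$ the \emph{coverage}. It is the basis of rules for deciding when to stop sampling. Let
\[
O_j=\{l\notin A_j:|J_l|\geq h\},\quad\lambda_j=\rho_j+\gamma_j|O_j|,\quad\nu(u,p;a,b)=\frac{\fall{u}{a}\,\fall{p}{(a+2b)}}{a!\,b!\,2^b}.
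\]

\begin{prop}\label{prop:cover}
For $h=2$ and $h=3$, respectively,
\begin{equation}\label{eq:cov2}
\P(\cS_2^+=0\mid\X)=\sum_{p=0}^{|\bmm|}W_p\,[x^p]\prod_{j=1}^d\sum_{i=0}^{m_j}c_j(m_j,i;\lambda_j)\,x^i,
\end{equation}
\begin{multline}\label{eq:cov3}
\P(\cS_3^+=0\mid\X)=\sum(-1)^{\alpha+\beta}\,W_{p-a-b}\,\nu(u-\alpha,p-\alpha-2\beta;a-\alpha,b-\beta)\\
\times[x^py^\alpha z^\beta]\prod_{j=1}^d\sum_{i,\alpha',\beta'\geq0}c_j(m_j,i;\lambda_j)\,\nu(u_j,i;\alpha',\beta')\,x^iy^{\alpha'}z^{\beta'},
\end{multline}
where the outer sum is over $0\leq\alpha\leq a\leq u$, $0\leq\beta\leq b$ and $a+2b\leq p\leq|\bmm|$. Moreover, let $\pi_j=1-(\gamma_j(M-1)+n_j)_{m_j}/(\gamma_jM+n_j)_{m_j}$. For every $h$,
\begin{equation}\label{eq:mean}
E(\cS_h^+\mid\X)=E\Bigl(\sum_{l\leq M:\,|J_l|<h}\ \sum_{i\geq h-|J_l|}[z^i]\prod_{j\notin J_l}(1-\pi_j+\pi_jz)\Bigm|\X\Bigr).
\end{equation}
\end{prop}
The proof is in Section \ref{app:cover}. The last expectation is a single series with weights \eqref{eq:M}.

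\section{Computational complexity}\label{sec:cost}
Computational statements require a concrete prior. We use that of \citet{C25}, namely $M-1\sim\operatorname{Poisson}(\Lambda)$, with $\Lambda$ and the $\gamma_j$ rational and all $n_j\geq1$. The size $N$ of a problem is $d+\sum_j(n_j+m_j)+\lceil\Lambda\rceil$ plus the bit length of the parameters. A quantity is \emph{evaluated in polynomial time} if it is computed to absolute error $\varepsilon$ in time polynomial in $N$ and $\log(1/\varepsilon)$. The ratios $W_k$ and the mean \eqref{eq:mean} have this property; see Section \ref{app:upper}.

\subsection{Exact evaluation}
The threshold may depend on $d$, which covers $h=d$ and majority rules as well as constants.

\begin{theorem}\label{thm:hard}
Let $h=h(d)\in[d]$ be computable in time polynomial in $d$. The inequalities on $h$ below are assumed for all sufficiently large $d$.
\begin{enumerate}
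\item[(i)] If $h\leq2$, each joint probability \eqref{eq:master} and the law of $(\cK^+,\cS_h^+)$ can be evaluated in polynomial time. If $h\geq3$, evaluating \eqref{eq:master} is $\#$P-hard, and so is evaluating the marginal law of $\cS_h^+$.
\item[(ii)] If $h\leq3$, the coverage can be evaluated in polynomial time. If $h\geq4$, this is $\#$P-hard.
\item[(iii)] If $h\geq4$, it is NP-hard to decide whether \eqref{eq:master} is positive.
\end{enumerate}
The hardness statements hold for any fixed $\Lambda$ and any fixed common value $\gamma$ of the $\gamma_j$. Those on the marginal law and on the coverage hold even when all $m_j\leq1$.
\end{theorem}
Here $\#$P-hardness is with respect to polynomial-time Turing reductions. The proof is in Sections \ref{app:upper}--\ref{app:marg}. Comparing with Equation \eqref{eq:priord} shows that, for the species common to all areas, the difficulty is created by conditioning on the data.

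\subsection{Approximation}
Simulating the future sample estimates any of these probabilities with small absolute error. It gives no relative accuracy for rare events. Such accuracy is nevertheless attainable when $s$ is bounded.

\begin{theorem}\label{thm:approx}
For every $h$, both \eqref{eq:master} and $\P(\cS_h^+=s\mid\X)$ can be estimated within relative error $\varepsilon$, with probability at least $1-\delta$, in time $(r+1)^s$ times a polynomial in $N$, $1/\varepsilon$ and $\log(1/\delta)$. In particular, the coverage has a fully polynomial randomised approximation scheme, uniformly in $d$, $h$ and the $\gamma_j$.
\end{theorem}
The proof, in Section \ref{app:approx}, is a reduction to the recent algorithms for counting common bases of two matroids \citep{OpenAI,ChenLiu}. No other result of this paper depends on them. By Theorem \ref{thm:hard}(iii), the factor $(r+1)^s$ for the joint law cannot be replaced by a polynomial when $h\geq4$, unless $\mathrm{NP}=\mathrm{RP}$.

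\section{Discussion}\label{sec:disc}
The two-area theory extends to any number of areas at polynomial cost when sharing means presence in at least two of them. For larger thresholds, the observed species can encode an arbitrary graph, and the predictive law counts its perfect matchings. The obstacle therefore lies in the probabilities themselves, and no alternative derivation can avoid it.

Our formulas contain alternating sums, so the coefficients of the $W_k$ should be computed in exact arithmetic. We have not determined whether the joint law for $h=3$ can be approximated to relative error in polynomial time when $s$ is unbounded. By Section \ref{app:joint}, such an algorithm would approximately count the perfect matchings of any graph.

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
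\begin{center}\Large Supplementary materials\end{center}

\section{Combinatorial identities}
Let $\Delta$ be the forward difference in $x$. Applying $\Delta^\beta/\beta!$ to Equation \eqref{eq:c} gives
\begin{equation}\label{eq:shift}
\sum_{k\geq\beta}c_j(i,k;\rho)\binom k\beta\fall{x}{(k-\beta)}=\frac{\Delta^\beta}{\beta!}(\gamma_jx+\rho)_i=c_j(i,\beta;\rho+\gamma_jx).
\end{equation}
The second equality is the first one at $x=0$, with $\rho+\gamma_jx$ in place of $\rho$.

We use two standard forms of inclusion--exclusion. For a finite set $Y$ and an integer $v$,
\begin{equation}\label{eq:IE1}
\mathbb I\{|Y|=v\}=\sum_{D\subseteq Y}(-1)^{|D|-v}\binom{|D|}{v}.
\end{equation}
For finite sets $F$ and $U$,
\begin{equation}\label{eq:IE2}
\mathbb I\{F\subseteq U\}=\sum_{F'\subseteq F}(-1)^{|F|-|F'|}\,\mathbb I\{U\cap F\subseteq F'\}.
\end{equation}

\section{Proofs of the results in Sections \ref{sec:prior} and \ref{sec:post}}\label{app:post}
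\subsection{Proof of Proposition \ref{prop:master}}
Condition on $\X$ and $M$. Let $\mathcal B_j\subseteq[M]\setminus A_j$ be the set of species discovered in area $j$. These sets are independent. For $B\subseteq[M]\setminus A_j$, the total weight of $A_j\cup B$ in area $j$ has a possibly degenerate beta law. Its $m_j$th moment gives
\[
\P(\mathcal B_j\subseteq B\mid\X,M)=\frac{(\rho_j+\gamma_j|B|)_{m_j}}{(\gamma_jM+n_j)_{m_j}}.
\]
By Equation \eqref{eq:c}, the numerator equals $\sum_{B'\subseteq B}f_j(|B'|)$. M\"obius inversion yields
\begin{equation}\label{eq:B}
\P(\mathcal B_j=B\mid\X,M)=\frac{f_j(|B|)}{(\gamma_jM+n_j)_{m_j}}.
\end{equation}
The $k$ globally new species can be chosen in $\binom{M-r}{k}$ ways. Given $M$, the event in \eqref{eq:master} therefore has probability
\[
\binom{M-r}{k}Z_h(k,\bk,s)\prod_{j}\frac{f_j(k_j)}{(\gamma_jM+n_j)_{m_j}}.
\]
Now average over \eqref{eq:M}, using $\fall{i}{r}\fall{i-r}{k}=\fall{i}{(r+k)}$ and $(\gamma_ji)_{n_j}(\gamma_ji+n_j)_{m_j}=(\gamma_ji)_{n_j+m_j}$. This proves \eqref{eq:master}.

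Finally, a configuration is specified by choosing for each species $l$ the set $I=\{j:l\in B_j\}\subseteq[d]\setminus J_l$, which must be nonempty when $l>r$. This gives the generating function. \qed

\subsection{Proof of Theorem \ref{thm:post}}
For a $k$-configuration, let $Y$ be the set of species that are exclusive in the enlarged sample. Each of the $u$ old exclusive species and each of the $k$ new species either belongs to $Y$ or becomes $2$-shared. Thus $s_2(\bm B)=s$ if and only if $|Y|=u+k-s$.

Apply \eqref{eq:IE1} and sum first over the marked set $D\subseteq Y$. Suppose that $D$ contains $\alpha_j$ old and $\beta_j$ new species exclusive to area $j$. Put $a=\sum_j\alpha_j$ and $b=\sum_j\beta_j$. The marked species and their areas can be chosen in
\[
\frac{k!}{(k-b)!}\prod_j\binom{u_j}{\alpha_j}\frac1{\beta_j!}
\]
ways, and each choice carries the factor $(-1)^{a+b-(u+k-s)}\binom{a+b}{u+k-s}$.

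The $k-b$ unmarked new species must all be used. By \eqref{eq:IE2}, we may instead allow only $\ell$ specified ones, with no obligation to use them, and sum over $\ell$ with the factor $(-1)^{k-b-\ell}\binom{k-b}{\ell}$.

No constraint now links different areas. The set $B_j$ contains its own $\beta_j$ marked new species and no other marked species. Its remaining elements come from the $\ell$ allowed new species and the $r-r_j-(a-\alpha_j)$ unmarked old species outside $A_j$. There are
\[
\binom{r+\ell-a-r_j+\alpha_j}{k_j-\beta_j}
\]
choices. Collecting the factors,
\begin{multline*}
\frac{\prod_jk_j!}{k!}\,Z_2(k,\bk,s)=\sum_{a,b,\ell}\frac{(-1)^{u+s+a+\ell}}{\ell!\,(k-b-\ell)!}\binom{a+b}{u+k-s}\\
\times\sum_{\substack{\sum_j\alpha_j=a\\ \sum_j\beta_j=b}}\ \prod_j\binom{u_j}{\alpha_j}\binom{k_j}{\beta_j}\fall{r+\ell-a-r_j+\alpha_j}{(k_j-\beta_j)}.
\end{multline*}
The right side is $L_{k,s}(H_1\cdots H_d)$, so \eqref{eq:joint} follows from \eqref{eq:master}.

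By \eqref{eq:shift}, $\sum_{k_j}c_j(m_j,k_j;\rho_j)H_j=\bar H_j$. The map $L_{k,s}$ is linear and does not depend on $\bk$. Summing \eqref{eq:joint} over $\bk$ therefore gives \eqref{eq:KS}.

For \eqref{eq:K}, sum \eqref{eq:master} over $\bk$ and $s$, and apply \eqref{eq:IE2} to the $k$ new labels. When $\ell$ of them are allowed, the sum of $f_j(|B_j|)$ over $B_j$ is $(\rho_j+\gamma_j(r-r_j+\ell))_{m_j}=(\gamma_j(r+\ell)+n_j)_{m_j}$. \qed

\subsection{Proof of Theorem \ref{thm:prior}}\label{app:prior}
The preceding proofs allow an empty observed sample, for which $V^0_{\bm0}=1$ and $u_j=\rho_j=0$. Renaming $(\bmm,k,\bk,s)$ as $(\bn,r,\bm r,t)$ turns \eqref{eq:joint} into \eqref{eq:prior2}.

For \eqref{eq:priord}, we count tuples of subsets of $[r]$ with sizes $r_j$, union $[r]$, and intersection of size $t$. Apply \eqref{eq:IE1} to the intersection, marking $b$ labels, and \eqref{eq:IE2} to the other $r-b$ labels. The count is
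\[
\sum_{b+\ell\leq r}(-1)^{b-t}\binom bt\binom rb(-1)^{r-b-\ell}\binom{r-b}{\ell}\prod_j\binom{\ell}{r_j-b}.
\]
Substitution in \eqref{eq:master} completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:cover}}\label{app:cover}
By \eqref{eq:master},
\begin{equation}\label{eq:marg}
\P(\cS_h^+=s\mid\X)=\sum_{k}\frac{W_k}{k!}\sum_{\bm B:\,s_h(\bm B)=s}\ \prod_jf_j(|B_j|),
\end{equation}
where the inner sum is over $k$-configurations. The sets $B_j\cap O_j$ do not affect $s_h$. If $|B_j\setminus O_j|=p_j$, summing over $B_j\cap O_j$ and using \eqref{eq:shift} replaces $f_j(|B_j|)$ by $p_j!\,c_j(m_j,p_j;\lambda_j)$.

The factor $p_j!$ counts the orderings of $B_j\setminus O_j$. We may therefore give area $j$ a list of $p_j$ labelled \emph{slots}, with weight $c_j(m_j,p_j;\lambda_j)$, and assign these slots to distinct species outside $A_j\cup O_j$. Every new label receives a slot, so division by $k!$ amounts to forgetting the new labels. Put $p=\sum_jp_j$.

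For $h=2$ and $s=0$, each slot must form a new species on its own. Then $k=p$, which proves \eqref{eq:cov2}.

For $h=3$ and $s=0$, a species seen in two areas receives no slot, an exclusive species receives at most one, and a new species receives one or two. An assignment is thus a collection of disjoint pairs: $a$ pairs made of an exclusive species and a slot, and $b$ pairs of slots. The two members of each pair must belong to different areas. Unpaired slots form new species, so $k=p-a-b$.

Without the condition on the areas, there are $\nu(u,p;a,b)$ such collections. We impose the condition by inclusion--exclusion over pairs lying within an area. In area $j$, one can mark $\alpha_j$ pairs of the first kind and $\beta_j$ of the second in $\nu(u_j,p_j;\alpha_j,\beta_j)$ ways. With $\alpha=\sum_j\alpha_j$ and $\beta=\sum_j\beta_j$, the sign is $(-1)^{\alpha+\beta}$, and the other pairs can be chosen in $\nu(u-\alpha,p-\alpha-2\beta;a-\alpha,b-\beta)$ ways. This proves \eqref{eq:cov3}.

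Finally, given $\X$ and $M$, the events $\{l\in\mathcal B_j\}$, $j\notin J_l$, are independent with probabilities $\pi_j$. Linearity of expectation gives \eqref{eq:mean}. \qed

\section{Proofs of the results in Section \ref{sec:cost}}
\subsection{Proof of Theorem \ref{thm:hard}: polynomial cases}\label{app:upper}
For $k\geq1$, the series for $V^k_{\bn}$ starts at $i=k$. The ratio of its terms of index $i+1$ and $i$ is at most
\[
\frac{i+1}{i+1-k}\cdot\frac{\Lambda}{i}\leq\frac{2\Lambda}{i+1-k}.
\]
Hence the term of index $k+x$ is at most $(2\Lambda)^x/x!$ times the first one. It follows that $O(1+\Lambda+\log(1/\varepsilon))$ terms give relative error $\varepsilon$. The terms are rational apart from the factor $e^{-\Lambda}$, which cancels in $W_k$. Comparing first terms also shows that $|\log W_k|$ is polynomially bounded. Thus $W_k$ can be evaluated in polynomial time, to relative or absolute error.

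The same bound gives
\begin{equation}\label{eq:tail}
\P(M=r\mid\X)\geq e^{-2\Lambda},\qquad\P(M=r+x\mid\X)\leq(2\Lambda)^x/x!.
\end{equation}
Truncation therefore evaluates the posterior mean of any polynomial-time computable function of $M$ bounded by $N$. This includes \eqref{eq:mean}, since $\cS_h^+\leq|\bmm|$.

The coefficients $c_j$ can be computed by the finite differences in \eqref{eq:shift}. Equations \eqref{eq:joint}--\eqref{eq:cov3} require polynomially many products of $d$ polynomials in at most three variables. All degrees are at most $N$, and all coefficients are rationals of polynomial bit length. This proves the positive statements for $h=2$ and for the coverage at $h=3$. The case $h=1$ follows by summing over $s$. The finitely many exceptional values of $d$ are covered by Proposition \ref{prop:master}.

\subsection{Proof of Theorem \ref{thm:hard}: the joint law}\label{app:joint}
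All our reductions use $d=2v$ areas, of which $v$ are \emph{active} and $v$ are \emph{passive}. Passive areas have $m_j=0$. Every sample contains at least one \emph{ubiquitous} species, seen in all areas. We may assume that $v$ is large, and we write $h=h(2v)$.

Let $\mathcal F$ be a family of $g$-element subsets of $[v]$, where $g$ divides $v$ and $g<h$. An exact cover is a subfamily that partitions $[v]$. For $g=2$, exact covers are perfect matchings, and counting them is $\#$P-hard \citep{Val1}. For $g=3$, deciding whether one exists is NP-hard \citep{GJ}. Identify $[v]$ with the active areas, create one species for each $e\in\mathcal F$, and take $k=0$ and $s=v/g\geq2$.

\emph{Case $h\leq v$.} Let species $e$ be seen in the active areas belonging to $e$ and in $h-1-g$ passive areas. One more area makes it $h$-shared. Take $m_j=k_j=s-1$ in the active areas.

A configuration is counted by $Z_h(0,\bk,s)$ exactly when $T=\bigcup_jB_j$ has $s$ elements. No member of $B_j$ contains $j$, so at most one member of $T$ contains $j$. As $gs=v$, the family $T$ is an exact cover, and $B_j$ is $T$ without the member containing $j$. Conversely, each exact cover gives such a configuration.

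\emph{Case $h>v$.} Let species $e$ be seen in the active areas outside $e$ and in $h-v$ passive areas. Take $m_j=k_j=1$ in the active areas. Species $e$ becomes $h$-shared exactly when all areas in $e$ draw it. The configurations with $s$ such species again correspond bijectively to the exact covers.

In both cases, \eqref{eq:master} equals the number of exact covers times $W_0\prod_jk_j!\,\gamma^{k_j}$. By Section \ref{app:upper}, this factor can be evaluated in polynomial time and is at least $2^{-\operatorname{poly}(N)}$. The count is recovered by division and rounding. Taking $g=2$ proves the claim on \eqref{eq:master} in (i), and taking $g=3$ proves (iii).

\subsection{Proof of Theorem \ref{thm:hard}: marginal law and coverage}\label{app:marg}
Counting perfect matchings remains $\#$P-hard in $3$-regular bipartite graphs \citep{DL}. Take such a graph on the vertex set $[v]$, and let $\mu_i$ be its number of matchings with $i$ edges. We recover $\mu_{v/2}$ by polynomial interpolation, in the manner of \citet{Val2}. We use the coverage when $h\geq4$, and $\P(\cS_3^+=v\mid\X)$ when $h=3$. This proves both remaining claims.

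Take $m_j=1$ in the active areas. In each case we build samples indexed by an integer $q$, all with the same number $r$ of species. We adjust the abundances of a ubiquitous species so that every $n_j$ equals $r$. By \eqref{eq:M}, the posterior of $M$ does not depend on $q$. Given $M$, the draws are independent, and area $j$ draws any specified species outside $A_j$ with probability $\pi=\gamma/(\gamma M+r)$. By \eqref{eq:tail},
\begin{equation}\label{eq:theta}
\theta:=E(\pi^v\mid\X)\geq e^{-2\Lambda}\Bigl(\frac{\gamma}{\gamma r+r}\Bigr)^v.
\end{equation}

\emph{Case $h>v$.} For $q=0,\dots,v/2$, give each edge $q$ species, seen in $h-v$ passive areas and in all active areas except its endpoints. Add ubiquitous species to keep $r$ fixed. An unobserved species cannot reach $h$ areas. An edge species becomes $h$-shared exactly when both endpoints draw it. Several edge species can do so together only if their edges are disjoint. Inclusion--exclusion gives
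\[
\P(\cS_h^+=0\mid\X)=\sum_{i=0}^{v/2}(-q)^i\mu_i\,E(\pi^{2i}\mid\X).
\]
Interpolation in $q$ yields $\mu_{v/2}\theta$, and hence $\mu_{v/2}$.

\emph{Case $h=3$.} Give each edge one species, seen at its two endpoints. For $q=0,\dots,v$, add $q$ \emph{extra} species seen in two passive areas, and $v-q+1$ ubiquitous species.

Let $I_p(q)$ count the ways of choosing $p$ active areas and assigning them distinct edge or extra species, with no area receiving an incident edge. The event $\cS_3^+=v$ requires each of the $v$ draws to make a different species $3$-shared. Therefore
\[
\P(\cS_3^+=v\mid\X)=\theta\,I_v(q).
\]

\emph{Case $4\leq h\leq v$.} Give each edge one species, seen at its endpoints and in $h-4$ passive areas. For $q=0,\dots,v$, add $q$ extra species seen in $h-2$ passive areas, $v-q$ \emph{critical} species seen in $h-1$ passive areas, and one ubiquitous species. Every active area has $r_j=4$.

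The event $\cS^+_h=0$ means that no critical species is drawn, each edge or extra species is drawn at most once, and each unobserved species is drawn fewer than $h$ times. Splitting by the number $p$ of draws of edge or extra species gives $\P(\cS_h^+=0\mid\X)=\sum_{p=0}^v\theta_pI_p(q)$, where
\[
\theta_p=E\Bigl(\frac{\gamma^p(v-p)!}{(\gamma M+r)^v}\,[x^{v-p}]\,e^{(4\gamma+r)x}\Bigl\{\sum_{i=0}^{h-1}\frac{(\gamma x)^i}{i!}\Bigr\}^{M-r}\Bigm|\X\Bigr).
\]
The exponential accounts for draws inside $A_j$, and the last factor for draws of unobserved species. The function being averaged is a probability, so $\theta_p$ can be evaluated in polynomial time. It does not depend on $q$, and $\theta_v=\theta$.

\emph{Recovering the matchings when $3\leq h\leq v$.} In both of the last two cases we know $\Phi(q)=\sum_p\theta_pI_p(q)$ for $q=0,\dots,v$, where for $h=3$ we set $\theta_v=\theta$ and $\theta_p=0$ otherwise. Let $R_i$ count the sets of $i$ incident vertex--edge pairs in which no vertex and no edge is repeated. Inclusion--exclusion over the forbidden pairs gives
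\[
I_p(q)=\sum_{i=0}^p(-1)^iR_i\binom{v-i}{p-i}\fall{3v/2+q-i}{(p-i)}.
\]
Hence $\Phi=\sum_{i=0}^v(-1)^iR_i\Psi_i$, where $\Psi_i$ is a known polynomial in $q$ of degree $v-i$ with leading coefficient $\theta$. Interpolation and a triangular linear system determine $R_0,\dots,R_v$.

Now let each vertex choose at most one incident edge, and exclude the events that an edge is chosen by both endpoints. This gives
\[
\sum_iR_ix^i=\sum_i(-1)^i\mu_i\,x^{2i}(1+3x)^{v-2i},
\]
from which $\mu_0,\dots,\mu_{v/2}$ are obtained successively.

\emph{Precision.} The linear systems above have order at most $v+1$, and their entries and unknowns are bounded by $2^{\operatorname{poly}(v)}$. Their determinants are nonzero integers or, up to sign, powers of $\theta$. By \eqref{eq:theta} and Cramer's rule, their inverses have entries bounded by $2^{\operatorname{poly}(v)}$. Polynomially many digits of the probabilities and of the $\theta_p$ therefore determine the integers $R_i$ and $\mu_{v/2}$ by rounding. \qed

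\subsection{Proof of Theorem \ref{thm:approx}}\label{app:approx}
We use the following result of \citet{OpenAI}; see also \citet{ChenLiu}.

\begin{theorem}\label{thm:matroid}
Given independence oracles for two matroids of equal rank on the same finite ground set, the number of their common bases can be estimated within relative error $\varepsilon$, with probability at least $1-\delta$, in time polynomial in the size of the ground set, $1/\varepsilon$ and $\log(1/\delta)$.
\end{theorem}

The matroids we need are of a standard kind.

\begin{lemma}\label{lem:interval}
Partition a finite set into blocks $F_i$, and fix integers $\kappa$ and $0\leq a_i\leq b_i\leq|F_i|$ with $\sum_ia_i\leq\kappa\leq\sum_ib_i$. The sets $Y$ of size $\kappa$ with $a_i\leq|Y\cap F_i|\leq b_i$ for all $i$ are the bases of a matroid with a polynomial-time independence test.
\end{lemma}
\begin{proof}
Let $Y,Y'$ be two such sets and let $x\in(Y\setminus Y')\cap F_i$. If $Y'\setminus Y$ meets $F_i$, exchange $x$ within that block. Otherwise $|Y\cap F_i|>|Y'\cap F_i|$, so some other block contains more elements of $Y'$ than of $Y$. Exchange $x$ for an element of $Y'\setminus Y$ in that block. All bounds are preserved, which proves the exchange axiom. A set $I$ is independent exactly when $|I\cap F_i|\leq b_i$ for all $i$ and $\sum_i\max(a_i,|I\cap F_i|)\leq\kappa$.
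\end{proof}
Below, upper bounds are truncated at the block sizes. If the numerical conditions of the lemma then fail, the corresponding count is zero.

Fix $k$, and split the configurations according to the set of $s$ species that become $h$-shared. There are at most $(r+1)^s$ choices for its old part $T$. By symmetry we may fix its new part and multiply by $\binom{k}{s-|T|}$. Each remaining requirement confines one $y_l$ to an interval. The chosen species need $y_l\geq h-|J_l|$, the other species with $|J_l|<h$ need $y_l<h-|J_l|$, and new species also need $y_l\geq1$.

All terms in this splitting are non-negative. It suffices to approximate each one, with the failure probability divided by the number of terms.

\emph{Joint probabilities.} Take the ground set $\{(j,l):l\in[r+k]\setminus A_j\}$. By Lemma \ref{lem:interval}, the conditions $|B_j|=k_j$ define the bases of one matroid. The interval conditions, with total size $\sum_jk_j$, define those of another. Theorem \ref{thm:matroid} and Equation \eqref{eq:master} give the result.

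\emph{Marginal probabilities.} By \eqref{eq:marg}, we must sum $\prod_jf_j(|B_j|)$ over the configurations satisfying the interval conditions. We turn this sum into a number of common bases in three steps.

First, consider words of length $m_j$ in the letter $0$ and the species outside $A_j$. A species has weight $\gamma_j$, the letter $0$ in position $i$ has weight $\rho_j+i-1$, and weights multiply. The words whose species all lie in $B$ have total weight $(\rho_j+\gamma_j|B|)_{m_j}$. As in \eqref{eq:B}, those whose set of species is exactly $B$ have total weight $f_j(|B|)$.

Second, encode each word by arcs, as in the classical representation of set partitions by rook placements. Position $(j,i)$ points to itself if its letter is $0$. It points to $(j,l)$ if it is the first occurrence of species $l$. Otherwise it points to the latest earlier position with the same letter. Distinct positions have distinct targets.

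Conversely, suppose that each position points to itself, to an earlier position or to a pair $(j,l)$, and that the targets are distinct. A position pointing to itself is not the target of any other position. The other positions therefore form disjoint decreasing chains ending at distinct species, and these chains determine the word. The encoding is thus a bijection. Give the arc from $(j,i)$ to itself weight $\rho_j+i-1$, and every other arc of area $j$ weight $\gamma_j$. Multiplying by the denominator of $\gamma_j$ makes these weights positive integers, and changes the sum by a known factor.

Third, remove the weights by a path construction in the style of \citet{Val1}. Consider an arc whose weight has binary expansion $w=\sum_{i=0}^gw_i2^i$. Replace it by auxiliary nodes $z_0,\dots,z_g$, each with a loop. Add an arc from the original source to $z_0$, two parallel arcs from $z_i$ to $z_{i+1}$ for each $i<g$, and an arc from $z_i$ to the original target whenever $w_i=1$. Require exactly one chosen incoming arc and one chosen outgoing arc at each auxiliary node. If the arc from the source is not chosen, all loops are forced. If it is chosen, the selection consists of one of the $w$ paths to the target, with loops at the unused nodes.

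Up to the known factor, the required sum now counts the sets of arcs, in a graph of polynomial size, that satisfy two conditions:
\begin{enumerate}
\item[(a)] Exactly one arc leaves each position and each auxiliary node.
\item[(b)] The set has the cardinality prescribed by (a), its arcs have distinct targets, and every auxiliary node is a target. For each $l$, the number of targets of the form $(j,l)$ lies in the interval prescribed for $y_l$.
\end{enumerate}
Condition (a) describes the bases of a partition matroid. For (b), apply Lemma \ref{lem:interval} to the nodes having at least one incoming arc, with one block for each species and singleton blocks for the other nodes. Then replace each node by the parallel class of the arcs entering it. This is again a matroid with a polynomial-time independence test. Theorem \ref{thm:matroid} applies, and summing over $k\leq|\bmm|$ completes the proof. \qed

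\end{document}
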